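\documentclass[12pt,a4paper,twoside]{article}
\usepackage{a4wide,amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\newcommand\Z{{\mathbb Z}}
\newcommand\ZZ{{\widehat{\mathbb Z}}}
\newcommand\N{{\mathbb N}}
\newcommand\cS{{\mathscr S}}
\newcommand\hP{\widehat{\Pi}}
\newcommand\Ld{\Lambda}
\newcommand\sg{\sigma}
\newcommand\gm{\gamma}
\newcommand\ssm{\smallsetminus}
\newcommand\ab{\mathrm{ab}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short proof of the restricted Magnus property\\ for profinite surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boggi and Zalesskii \cite{BZ} established a form of the Magnus property for the pro-$\cS$
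completion of an oriented surface group. If $\sg$ is an algebraically simple set, and an element
$y$ has finite order modulo the $n$-th powers of the elements of $\sg$ for every $n$, then $y$ is
conjugate to a power of an element of $\sg$.

We prove this theorem, for every class $\cS$ and every surface, from two elementary facts on the
homology classes of disjoint simple closed curves. The argument needs neither profinite trees
nor Smith theory, and no description of centralizers or normalizers. It also yields the relative
pro-nilpotent version of the theorem.
\end{abstract}

\section{Introduction}
Let $S$ be a connected oriented surface of finite type and $\Pi$ its fundamental group. We fix a
class $\cS$ of finite groups which contains a non-trivial group and is closed under subgroups,
quotients and extensions, and we write $G:=\hP^\cS$ for the pro-$\cS$ completion of $\Pi$.
Let $\Ld$ be the set of primes $p$ with $\Z/p\in\cS$, so that $\ZZ^\cS=\prod_{p\in\Ld}\Z_p$.
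A \emph{$\Ld$-number} is a product of primes in $\Ld$, repetitions being allowed.

In a profinite group, generation and commutator subgroups are meant topologically, and
homomorphisms are continuous. The subgroup and the normal subgroup generated by $x\in G$ are
written $\langle x\rangle$ and $\langle x\rangle^G$.

An element of a free group is determined, up to conjugation and inversion, by its normal closure.
This is a theorem of Magnus \cite{Mag}, extended to oriented surface groups in \cite{BKZ} and
\cite{Bog}. Examples in \cite{BZ} show that the literal analogue fails for $G$. A substitute
holds for the following elements (cf.\ Definition~1.3 in \cite{BZ}).

\begin{definition}\label{simple}
A set $\{\gm_1,\ldots,\gm_h\}$ of non-trivial elements of $\Pi$, with $h\geq1$, is \emph{simple}
if their free homotopy classes are represented by disjoint, pairwise non-isotopic simple closed
curves on $S$, possibly peripheral. A subset of $G$ is \emph{algebraically simple} if some
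automorphism of $G$ carries it to the image of a set which is simple for some realization of $\Pi$
as the fundamental group of an oriented surface of finite type.
\end{definition}

Our purpose is to give a short proof of the main theorem of Boggi and Zalesskii
(Theorem~1.5 in \cite{BZ}):

\begin{theorem}\label{magnus}
Let $\sg=\{\gm_1,\ldots,\gm_h\}\subset G$ be algebraically simple, and let $\sg_n^G$ be the normal
subgroup generated by $\gm_1^n,\ldots,\gm_h^n$. Suppose that $y\in G$ has finite order in
$G/\sg_n^G$ for every $\Ld$-number $n$. Then $y$ is conjugate to $\gm_i^s$, for some $i$ and some
$s\in\ZZ^\cS$.
\end{theorem}

The case $h=1$ gives the restricted Magnus property (Corollary~1.6 in \cite{BZ}):

\begin{corollary}\label{restricted}
Let $x,y\in G$, with $x$ algebraically simple. If $\langle x^n\rangle^G=\langle y^n\rangle^G$ for
every $\Ld$-number $n$, then $y$ is conjugate to $x^s$, for a unit $s$ of $\ZZ^\cS$.
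\end{corollary}

Only an abelian consequence of the hypothesis of Theorem~\ref{magnus} will be used. To state it, put
$$C_i:=\langle\gm_i\rangle\qquad\mbox{and}\qquad X:=\bigcup_{i=1}^h\ \bigcup_{g\in G}gC_ig^{-1}.$$
The set $X$ is compact and closed under taking powers. For an open subgroup $U$ of $G$, let $N_U$
be the subgroup generated by $[U,U]$ and $X\cap U$. Note that $N_K\leq N_U$ if $K\leq U$, and that
$N_K$ is normal in $G$ if $K$ is.

\begin{theorem}\label{homological}
Let $\sg\subset G$ be algebraically simple and let $y\in G$. If, for every open normal subgroup $K$
of $G$, some positive power of $y$ lies in $N_K$, then $y\in X$.
\end{theorem}

Theorem~\ref{magnus} follows at once. Given $K$, let $n$ be a $\Ld$-number divisible by $[G:K]$.
The generators $g\gm_i^ng^{-1}$ of $\sg_n^G$ lie in $X\cap K$, and so $\sg_n^G\leq N_K$.

The proof in \cite{BZ} classifies the finite subgroups of $G/\sg_n^G$. It does so by means of
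Smith theory on solenoids, cohomological goodness of surface groups, the theory of groups acting on
profinite trees, and a construction of torsion free subgroups of finite index.

The earlier work closest to ours comes from anabelian geometry. Nakamura recognized inertia
elements of punctured curves from the abelianizations of open subgroups (cf.\ \cite{Nak1} and
Lemma~2.1.4 in \cite{Nak2}). Hoshi and Mochizuki gave a criterion of the same form as
Theorem~\ref{homological} for the edge-like subgroups of the pro-$\Ld$ fundamental group of a
pointed stable curve (Lemma~1.6 in \cite{HM}). The idea of such a criterion belongs to these
authors, as does the argument for pro-$p$ elements in Lemma~\ref{sylow} below.

That argument puts each $p$-component of $y$ in $X$, with a conjugating element which may depend
on $p$. The usual way to reach $y$ itself is through a separate theorem, stating that a
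non-trivial subgroup of $C_i$ has normalizer $C_i$ (cf.\ Proposition~1.2 in \cite{Moc} and
Proposition~3.6 in \cite{BZ}). That theorem depends on hyperbolicity and on the construction of
auxiliary coverings. Our contribution is to dispense with it. We use instead that \emph{all} the
components of $y$ lie in $X$, so that each of them preserves a curve in every finite normal
covering. An elementary remark on bounding pairs, Lemma~\ref{curves}(ii), then shows that they
preserve a common one. No distinction between types of curves is needed, and the proof applies
unchanged to the torus, where the statement on normalizers is false.

Theorem~\ref{homological} is proved in Section~\ref{proof}. In Section~\ref{relative}, we deduce
Corollary~\ref{restricted} and the relative pro-nilpotent version of Theorem~\ref{magnus}.
The results of \cite{BZ} on one-relator groups, on relative pro-$p$ completions and on
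Dehn twists are not treated here.

\section{A homological proof of Theorem~\ref{homological}.}\label{proof}
The following lemma holds all the topology we need.

\begin{lemma}\label{curves}
Let $T$ be a closed connected oriented surface and $\tau$ a finite set of disjoint oriented simple
closed curves on $T$.
\begin{enumerate}
\item The quotient of $H_1(T,\Z)$ by the classes $[c]$, for $c\in\tau$, is free abelian.
\item Let $f$ be an orientation-preserving homeomorphism of $T$ which permutes the oriented curves
of $\tau$ and fixes at least one of them. Then $f$ fixes every $c\in\tau$ such that $[fc]=[c]\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $|\tau|$ be the union of the curves. By the exact sequence of the pair and Lefschetz
duality, the quotient embeds in $H_1(T,|\tau|;\Z)\cong H^1(T\ssm|\tau|,\Z)$, which is free abelian.

(ii) Suppose that $fc\neq c$, and remove from $T$ the curves in the $f$-orbit of $c$. A curve fixed
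by $f$ is not among them, so it lies in a component $P$ of what remains, and $fP=P$. This
component borders some curve of the orbit, say on the left. Applying powers of $f$, we see that it
borders both $c$ and $fc$ on the left.

The cycle $c-fc$ is null-homologous, so it is the boundary of an integral combination of the
components of $T\ssm(c\cup fc)$. Let $m$ be the coefficient of the component containing $P$. Then
the component on the right of $c$ has coefficient $m-1$, and the one on the right of $fc$ has
coefficient $m+1$. But $c$ is non-separating, because $[c]\neq0$, so there are at most two
components. This is a contradiction.
\end{proof}

After applying an automorphism of $G$ and choosing the surface $S$ accordingly, we may assume that
$\gm_1,\ldots,\gm_h$ come from disjoint oriented simple closed curves on $S$. Nothing else about
$\sg$ will be used.

We may also assume that $S$ is closed. Otherwise, take a compact core of $S$ with the curves in its
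interior, and let $S^+$ be its double. Denote by $G^+$, $X^+$ and $N^+_K$ the objects attached to
$S^+$ and the same curves. The inclusion and the folding map induce homomorphisms
$j\colon G\to G^+$ and $r\colon G^+\to G$ such that $rj=\mathrm{id}$, $j(X)\subset X^+$ and
$r(X^+)\subset X$. For $K$ open and normal in $G^+$, we have $j(N_{j^{-1}(K)})\leq N^+_K$. Hence the
hypothesis of Theorem~\ref{homological} passes from $y$ to $j(y)$, and the conclusion passes back
from $j(y)$ to $y$.

Next, we recall the usual dictionary between open subgroups and coverings. For $U$ open in $G$, let
$S_U\to S$ be the finite covering defined by the inverse image of $U$ in $\Pi$. Since $\cS$ is closed
under extensions, $U$ is the pro-$\cS$ completion of $\pi_1(S_U)$ (cf.\ Lemma~3.1.4 in \cite{RZ}).
Therefore
$$U^\ab=H_1(S_U,\Z)\otimes\ZZ^\cS.$$
Let $\tau_U$ be the set of components of the inverse images of our curves in $S_U$, with the lifted
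orientations. They are disjoint simple closed curves, and those lying over the $i$-th curve are
indexed by the double cosets $UgC_i$. If $d\geq1$ is minimal such that $g\gm_i^dg^{-1}\in U$, then
this element generates $U\cap gC_ig^{-1}$, and its image in $U^\ab$ is the class of the curve
$UgC_i$. For $g$ coming from $\Pi$, this is covering space theory; the general case follows from
$G=U\Pi$. Thus, the image of $N_U$ in $U^\ab$ is the submodule spanned by the classes of the curves in
$\tau_U$. By Lemma~\ref{curves}(i), $U/N_U$ is a free $\ZZ^\cS$-module, as is $U^\ab$. In particular:
\begin{equation}\label{torsionfree}
\mbox{the groups $U^\ab$ and $U/N_U$ are torsion free.}
\end{equation}

If $K$ is open and normal, then $G$ acts on $S_K$ through the deck transformation group $G/K$. It
acts on $K^\ab$ by conjugation, and on $\tau_K$ by left multiplication of double cosets. Hence:
\begin{equation}\label{stabilizer}
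\mbox{the stabilizer in $G$ of the curve $KgC_i\in\tau_K$ is $K\cdot gC_ig^{-1}$.}
\end{equation}
In particular, every element of $X$ fixes a curve of $\tau_K$.

\begin{lemma}\label{sylow}
Theorem~\ref{homological} holds when $\langle y\rangle$ is a pro-$p$ group.
\end{lemma}

\begin{proof}
Suppose that $y\notin X$. Since $X$ is closed, there is an open normal subgroup $K$ such that
$yK\cap X=\emptyset$. Put $U:=K\langle y\rangle$. Then $U/K$ is a cyclic $p$-group generated by
$yK$, and it is non-trivial because $1\in X$. No element of $X\cap U$ generates $U/K$, for
otherwise one of its powers would lie in $yK\cap X$. So $N_U$ maps into the unique maximal
subgroup of $U/K$, and $y\notin N_U$. On the other hand, a positive power of $y$ lies in
$N_K\leq N_U$. This contradicts (\ref{torsionfree}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{homological}.]
For $q\in\Ld$, let $y_q$ be the component of $y$ in the Sylow $q$-subgroup of $\langle y\rangle$.
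These elements commute and generate $\langle y\rangle$. If $y^k\in N_K$, then
$y_q^k\in\langle y^k\rangle\leq N_K$. So, by Lemma~\ref{sylow}, we have $y_q\in X$ for all $q$.

We may assume that $y\neq1$. Choose $p$ such that $y_p\neq1$, and conjugate $y$ so that
$y_p=\gm_i^a$, with $a\in\ZZ^\cS$. Let $K$ be any open normal subgroup not containing $y_p$. Let $c$
be the curve $KC_i\in\tau_K$ and $d$ the order of $\gm_i$ in $G/K$. Then $y_p^d\in K$, and its
image in $K^\ab$ is $a[c]$.

This image is not zero. Indeed, for $U:=K\langle y_p\rangle$, the element $y_p$ is non-trivial in the
abelian group $U/K$. By (\ref{torsionfree}), it then has infinite order in $U^\ab$, so that
$y_p^d\notin[K,K]$. Thus $a\neq0$ and $[c]\neq0$.

Now let $q\in\Ld$. Since $y_q$ commutes with $y_p^d$, we have $a\,([y_qc]-[c])=0$ in $K^\ab$. The
class $[y_qc]-[c]$ has integer coordinates in a basis of $H_1(S_K,\Z)$, while $a$ has infinite
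additive order. Therefore $[y_qc]=[c]\neq0$ in $H_1(S_K,\Z)$. Moreover, $y_q$ fixes some curve of
$\tau_K$, because $y_q\in X$. By Lemma~\ref{curves}(ii), it fixes $c$, which by (\ref{stabilizer})
means that $y_q\in KC_i$.

This holds for all $q$, so $y\in KC_i$. The subgroups $K$ under consideration form a base of
neighborhoods of the identity, and we conclude that $y\in\bigcap_KKC_i=C_i$.
\end{proof}

\section{The restricted Magnus property and a relative version.}\label{relative}
To obtain a unit exponent in Corollary~\ref{restricted}, we use the classical fact that $\Pi$ is
torsion free and is residually a finite $p$-group for every prime $p$. (It is residually free by
\cite{Bau}, and free groups are residually finite $p$-groups.)

\begin{proof}[Proof of Corollary~\ref{restricted}.]
We may assume that $x\in\Pi\ssm\{1\}$. By Theorem~\ref{magnus}, the element $y$ is conjugate to some
$x^s$. If $s$ is not a unit, then $s\in p\ZZ^\cS$ for some $p\in\Ld$. Choose a finite $p$-group
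quotient $Q$ of $G$ in which $x^p$ is non-trivial, and let $M\neq\{1\}$ be the image of
$\langle x^p\rangle^G$ in $Q$. The image of $x^{ps}$ lies in $M^p[M,M]$, which is normal in $Q$ and
properly contained in $M$. Hence
$\langle y^p\rangle^G=\langle x^{ps}\rangle^G\neq\langle x^p\rangle^G$, against the hypothesis.
\end{proof}

Finally, for an open normal subgroup $K$ of $G$, let $G_K^{nil}$ be the quotient of $G$ by the kernel
of the map from $K$ to its maximal pro-nilpotent quotient. Let $\sg_K^G$ be the normal subgroup of
$G$ generated by the subgroups $K\cap C_i$. When $\cS$ is the class of all finite groups, the next
statement implies Theorem~4.11 in \cite{BZ}, of whose hypotheses it retains only the case $n=1$.

\begin{corollary}\label{nilpotent}
Let $\sg=\{\gm_1,\ldots,\gm_h\}\subset G$ be algebraically simple and let $y\in G$. Suppose that, for
every $K$ in a cofinal system of open normal subgroups, the image in $G_K^{nil}$ of some positive
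power of $y$ lies in the image of $\sg_K^G$. Then $y$ is conjugate to $\gm_i^s$, for some $i$ and
some $s\in\ZZ^\cS$.
\end{corollary}

\begin{proof}
The kernel of $G\to G_K^{nil}$ is contained in $[K,K]$, and $\sg_K^G\leq N_K$. So a positive power of
$y$ lies in $N_K$ for every $K$ in the system. Since $N_K$ increases with $K$, the same holds for
every open normal subgroup, and Theorem~\ref{homological} applies.
\end{proof}

\end{document}
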